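\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cL}{\mathcal{L}}

\title{Clubs with a large head come from subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $i$-club of rank $n$ in $\PG(1,q^n)$ is a linear set with one point of weight $i$, its head, and all other points of weight one. Let $k\ge 3$, and let $q$ exceed a bound depending only on $k$. We prove that, for every $n$, each $(n-k)$-club is obtained through the trace map from a subfield $\F_{q^m}$ with $k\le m\le 2k$. Thus every club with $n/2<i\le n-3$ comes from a proper subfield, and for fixed $k$ the classification reduces to finitely many extension degrees. For $n$ prime and $q$ large we deduce that the only clubs are the $(n-1)$-clubs and the $(n-2)$-clubs. We apply these results to linearized polynomials and to rank metric codes.
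\end{abstract}

\section{Introduction}

Clubs are the linear sets that fail to be scattered at exactly one point. They first appeared in the work of Fancsali and Sziklai on partial spreads \cite{FS}. De Boeck and Van de Voorde \cite{DV16} showed that the clubs of rank $n$ in $\PG(1,2^n)$ correspond to translation KM-arcs. For general $q$, clubs give blocking sets of R\'edei type and three-weight rank metric codes \cite{NPSZ,MSZ}, they represent free products of uniform $q$-matroids \cite{ABF}, and they control the covering radius of one-dimensional rank metric codes \cite{MNV}. Throughout, an $i$-club of $\PG(1,q^n)$ has rank $n$ and $2\le i\le n-1$.

The $(n-1)$-clubs were classified by Csajb\'ok, Marino and Polverino \cite{CMP}. The $(n-2)$-clubs were classified by Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ}, who pose the classification for $i<n-2$ as their first open problem. For $k\ge3$, the known $(n-k)$-clubs come from scattered polynomials over a subfield of degree $k$ or $k+1$ \cite{GW,DV16}. In the other direction, there are no $2$-clubs in $\PG(1,q^5)$ \cite{DV22}, and no polynomial defines a club in an exceptional way, in the sense of \cite{BMZZ}.

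\vspace{0.3cm}

In this paper we treat all heads of weight greater than $n/2$ at once. Our main result, Theorem \ref{th:main}, states that for every $k\ge3$ there is a constant $q_0(k)$ with the following property. For $q\ge q_0(k)$ and for every $n$, each $(n-k)$-club of $\PG(1,q^n)$ is defined, up to a projectivity, by a polynomial
\[
g\bigl(\Tr_{q^n/q^m}(x)\bigr),\qquad m\mid n,\quad k\le m\le 2k,
\]
where $g$ defines a scattered linear set or an $(m-k)$-club of $\PG(1,q^m)$. The statement is false for $k=2$. For prime $n$ and large $q$ we obtain the complete list of clubs (Theorem \ref{th:prime}). We do not compute $q_0(k)$, and we do not classify the clubs with $i\le n/2$ when $n$ is composite.

The proof encodes an $(n-k)$-club by two $k$-dimensional subspaces $T,R$ of $\fqn$ and a pairing between them. A character sum shows that $\dim(rT\cap uR)\ge2$ for all $(u,r)$ on a hypersurface of $T\times R$. Differentiating twice along this hypersurface, we find that $T$ and $R$ are either spanned by geometric progressions or close to being vector spaces over a subfield. In both cases we construct a second point of weight greater than one, unless $T$ lies in a multiple of a subfield. As in \cite{NPSZ}, products of subspaces of small dimension play a central role. The first-order part of the differentiation is in the spirit of Flanders' work on matrix spaces of bounded rank \cite{Fla}.

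\vspace{0.3cm}

Section \ref{sec:prel} fixes the notation and collects the algebraic tools. Section \ref{sec:class} contains the proof of the main theorem. Section \ref{sec:exist} deals with prime degrees and with the existence problem. Section \ref{sec:appl} gives the applications, and Section \ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prel}

\subsection{Linear sets and linearized polynomials}

Put $F=\fqn$ and $\Tr=\Tr_{q^n/q}$, and let $\perp$ denote orthogonality for the form $\Tr(xy)$. An $\fq$-subspace $U$ of $F^2$ defines the \emph{linear set} $L_U=\{\langle u\rangle_F\colon u\in U\setminus\{0\}\}$ of \emph{rank} $\dim_{\fq}U$. The \emph{weight} of a point $\langle v\rangle_F$ is $\dim_{\fq}(U\cap\langle v\rangle_F)$. The set is \emph{scattered} if all its points have weight one. It is an \emph{$i$-club} if one point, the \emph{head}, has weight $i$ and the others have weight one.

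We identify the $\fq$-linear maps $F\to F$ with the set $\cL_{n,q}$ of $q$-polynomials over $F$ of $q$-degree less than $n$. For $f\in\cL_{n,q}$ let $U_f=\{(x,f(x))\colon x\in F\}$ and $L_f=L_{U_f}$. We call $f$ \emph{almost scattered} if
\[
f(\lambda x)=\lambda f(x)\ne0\quad\Longrightarrow\quad\lambda\in\fq ,
\]
that is, if all points other than $\langle(1,0)\rangle_F$ have weight at most one. Suppose that such a map has rank $k\ge1$. Then $L_f$ is scattered if $k\ge n-1$, and it is an $(n-k)$-club otherwise. Conversely, a club has $q^{n-1}+\dots+q^i+1$ points, so it misses a point of the line. Hence a subspace defining an $(n-k)$-club is $\GL(2,q^n)$-equivalent to $U_f$ for some almost scattered $f$ of rank $k$.

\subsection{Known examples of clubs}

Clubs with $k=1$ and $k=2$ exist for all $n\ge k+2$; see \cite{CMP,DV16,NPSZ}. The other known infinite families arise as follows. For scattered $g$, this is the construction of \cite{GW,DV16} in the polynomial form given in \cite{NPSZ}.

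\begin{construction}\label{con:lift}
Let $m\mid n$, $a,b\in F^*$ and $g\in\cL_{m,q}$. Then $f(x)=a\,g(\Tr_{q^n/q^m}(bx))$ has the same rank as $g$, and it is almost scattered if and only if $g$ is.
\end{construction}

Indeed, $f(\lambda x)=\lambda f(x)\ne 0$ forces $\lambda\in\F_{q^m}$. For such $\lambda$ the equation reads $g(\lambda y)=\lambda g(y)\neq0$, where $y=\Tr_{q^n/q^m}(bx)$. Taking $g=x^q$ with $m=k$, or $g=x^q-x$ with $m=k+1$, we get $(n-k)$-clubs whenever $n\ge k+2$ is divisible by $k$ or by $k+1$.

\subsection{Algebraic preliminaries}

Let $\mathbb E/\Omega$ be a finite separable field extension. For $\Omega$-subspaces $A,B$ of $\mathbb E$ we write $AB$ for the span of the products. If $A\neq0$, then $\St(A)=\{x\colon xA\subseteq A\}$ is an intermediate field. For $\lambda\in\mathbb E$ put
\[
A_\lambda=\{x\in A\colon \lambda x\in A\},\qquad\text{so that}\qquad \dim(A+\lambda A)=2\dim A-\dim A_\lambda ,
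\]
and let $P_e(\lambda)=\langle1,\lambda,\dots,\lambda^e\rangle_\Omega$. We need the linear analogue of Kneser's theorem.

\begin{theorem}[\cite{HLX}]\label{th:kneser}
If $A,B\ne0$, then $\dim AB\ge\dim A+\dim B-\dim\St(AB)$.
\end{theorem}

The next lemma is well known; compare \cite{BSZ} and \cite[Lemma 3.1]{NPSZmin}.

\begin{lemma}\label{lem:chain}
Let $\mathbb E=\Omega(\lambda)$ and $\dim A=e+1$. If $\dim(A+\lambda A)\le e+2$, then $A=\gamma P_e(\lambda)$ for some $\gamma\neq0$.
\end{lemma}
\begin{proof}
Let $A^{(j)}=\{x\colon x,\lambda x,\dots,\lambda^jx\in A\}$. Then $A^{(j+1)}$ is the kernel of the map $A^{(j)}\to(A+\lambda A)/A$, $x\mapsto\lambda^{j+1}x$. Hence $A^{(e)}\ne0$, and any nonzero $\gamma\in A^{(e)}$ will do.
\end{proof}

By a \emph{regular field} we mean the function field $\Omega$ of an absolutely irreducible variety over $\fq$. Then $F\otimes_{\fq}\Omega$ is a cyclic field extension of $\Omega$ of degree $n$, and its intermediate fields are the $L\otimes\Omega$ with $\fq\subseteq L\subseteq F$. When we \emph{work over $\Omega$}, every $\fq$-subspace $A$ of $F$ stands for $A\otimes\Omega$, linear and bilinear maps are extended accordingly, and dimensions are taken over $\Omega$.

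The derivations of $\Omega$ form an $\Omega$-space whose dimension is that of the variety. Since $\Omega$ is separably generated over $\fq$, every derivation $\partial$ extends to an $\fq$-algebra homomorphism
\begin{equation}\label{eq:jet}
\Omega\to\Omega[\varepsilon]/(\varepsilon^3),\qquad x\mapsto x+\varepsilon\,\partial x+\varepsilon^2\partial_2x .
\end{equation}
We extend $\partial$ and $\partial_2$ to $F\otimes\Omega$ by $F$-linearity. They preserve $A\otimes\Omega$ for every $\fq$-subspace $A$ of $F$.

A closed subset of an affine space has \emph{complexity at most $\delta$} if the dimension of the space, and the number and degrees of the defining equations, are at most $\delta$. The Lang--Weil theorem \cite{LW} states that such a set, if it is defined over $\fq$ and absolutely irreducible of dimension $e$, has $q^e+O_\delta(q^{e-1/2})$ rational points. The following consequence is standard; see \cite{CDM}.

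\begin{lemma}\label{lem:LW}
For every $\delta$ there is a constant $C$ such that the following hold for all closed sets $X,Y$ over $\fq$ of complexity at most $\delta$.
\begin{enumerate}[(a)]
\item If $q>C$ and $X\setminus Y$ has a point over a regular field, then it has a point over $\fq$.
\item If $X$ has more than $Cq^{e-1}$ points over $\fq$, then it contains an absolutely irreducible variety over $\fq$ of dimension at least $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The geometric components of $X$ are bounded in number and in complexity. A point over a regular field that lies on a component lies on all its Galois conjugates. Replace each Galois orbit of components of length at least two by the intersection of its members, which has smaller dimension, and repeat. We end with boundedly many absolutely irreducible $\fq$-subvarieties of bounded complexity, which contain all points of $X$ over regular fields, including $\fq$ itself. Both statements follow by applying the Lang--Weil theorem to these subvarieties and to their intersections with $Y$.
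\end{proof}

\section{Classification of $(n-k)$-clubs}\label{sec:class}

Let $f\in\cL_{n,q}$ have rank $k$, and put
\[
K=\ker f,\qquad T=\operatorname{Im}f,\qquad R=K^\perp .
\]
Both $T$ and $R$ have dimension $k$, and $\beta(r,f(x))=\Tr(rx)$ defines a bilinear form $\beta$ on $R\times T$. For $\lambda\in F$ consider the form
\[
\beta_\lambda(r,u)=\beta(r,\lambda u)-\beta(\lambda r,u)\qquad\text{on } R_\lambda\times T_\lambda .
\]
We call it \emph{nondegenerate} if its left and right kernels are both zero. In that case $\dim R_\lambda=\dim T_\lambda$.

Our starting point is a version, for maps with a kernel, of the description of scattered polynomials through the maps $x\mapsto f(\lambda x)-\lambda f(x)$; see \cite{BZZ} and compare \cite{Zan}. Its symmetry in $T$ and $R$ reflects the fact that $f$ and its adjoint define the same linear set \cite{BGMP,CMP}.

\begin{lemma}\label{lem:crit}
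The map $f$ is almost scattered if and only if $\beta_\lambda$ is nondegenerate for every $\lambda\in F\setminus\fq$.
\end{lemma}
\begin{proof}
Let $u\in T_\lambda$, and choose $x,x'$ with $f(x)=u$ and $f(x')=\lambda u$. Then $\beta_\lambda(r,u)=\Tr(r(x'-\lambda x))$, and $R_\lambda^\perp=K+\lambda K$. So $u$ is in the right kernel if and only if $x$ and $x'$ can be chosen with $x'=\lambda x$. Hence $f$ is almost scattered if and only if the right kernels are zero for all $\lambda\notin\fq$.

In that case $\dim T_\lambda\le\dim R_\lambda$ for all $\lambda\in F$. The sums $\sum_\lambda(|T_\lambda|-1)$ and $\sum_\lambda(|R_\lambda|-1)$ both equal $q^k(q^k-1)$. Therefore $\dim T_\lambda=\dim R_\lambda$ for all $\lambda$, and the left kernels are zero too.
\end{proof}

Until Theorem \ref{th:main} we assume that $f$ is almost scattered of rank $k\ge3$ and that $q$ is large in terms of $k$. The size of $q$ is used only in the next two lemmas.

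\begin{lemma}\label{lem:transfer}
Over every regular field $\Omega$, the form $\beta_\lambda$ is nondegenerate for all $\lambda\notin\Omega$.
\end{lemma}
\begin{proof}
Some $\beta_\lambda$ with $\lambda\notin\Omega$ has a nonzero right kernel if and only if there are independent $u,u'\in T$ such that
\begin{equation}\label{eq:fat}
\beta(r,u')=\beta(r',u)\quad\text{for all } r,r'\in R \text{ with } ru'=r'u .
\end{equation}
The equation $ru'=r'u$ takes place in $RT$, which has dimension at most $k^2$. It is thus a linear system in $(r,r')$ with at most $k^2$ rows, whose coefficients are linear in $(u,u')$. Condition \eqref{eq:fat} says that adding one more such row does not increase the rank. So the pairs $(u,u')$ in question form a union of at most $2k+1$ sets $X\setminus Y$, with complexity bounded in terms of $k$ alone. These sets have no points over $\fq$ by Lemma \ref{lem:crit}, and hence none over $\Omega$ by Lemma \ref{lem:LW}(a). The same argument applies to the left kernels.
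\end{proof}

\begin{lemma}\label{lem:Delta}
There is an absolutely irreducible variety $\Delta\subseteq T\times R$ over $\fq$, of dimension at least $2k-1$, such that $\dim(rT+uR)\le2k-2$ for all points $(u,r)$ of $\Delta$.
\end{lemma}
\begin{proof}
Let $\chi$ be a nontrivial additive character of $\fq$, fix $u\in T\setminus\{0\}$, and put
\[
S=\sum\chi\bigl(\beta(r,u')-\beta(r',u)\bigr),
\]
summed over all $(r,u',r')\in R\times T\times R$ with $ru'=r'u$.

For fixed $u'$, the sum over $(r,r')$ is $q^k$ if $u'\in\fq u$, and it is $0$ otherwise by Lemma \ref{lem:crit}. So $S=q^{k+1}$.

For fixed $r$, the sum over $(u',r')$ is the sum of a character over a subspace, so it is nonnegative. It equals $q^k$ if $r=0$, and it equals $q$ if $\dim(rT\cap uR)=1$. Hence the latter case occurs for at most $q^k-q^{k-1}$ values of $r$. All other $r$ satisfy $\dim(rT+uR)\le2k-2$.

This inequality defines a closed subset of $T\times R$ whose complexity is bounded in terms of $k$. We have shown that it has at least $(q^k-1)q^{k-1}$ rational points, and Lemma \ref{lem:LW}(b) applies.
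\end{proof}

We say that two $\fq$-subspaces $A,B$ of $F$ \emph{have the same ratios} if, over every regular field, $A_\lambda\ne0$ is equivalent to $B_\lambda\ne0$. By Lemma \ref{lem:transfer}, $T$ and $R$ have the same ratios. The next lemma attaches a subfield to such a pair.

\begin{lemma}\label{lem:generic}
Let $A,B$ be nonzero subspaces with the same dimension and the same ratios. Work over the function field of $A\times A$, with generic point $(v,v')$, and put
\[
\lambda=v'/v,\quad d=\dim A_\lambda,\quad N=v^{-1}(A+\lambda A),\quad H=\St(N),\quad h=\dim H .
\]
Then
\begin{equation}\label{eq:tangent}
N\,C_\lambda\subseteq C+\lambda C\qquad\text{for every $\fq$-subspace $C$ of $F$.}
\end{equation}
Moreover, $\dim B_\lambda=d\le h$ and $\dim HA=\dim HB=\dim A+(h-d)/2$.
\end{lemma}
\begin{proof}
As $\partial$ runs over all derivations, $(\partial v,\partial v')$ runs over $A\times A$, so $\partial\lambda=(\partial v'-\lambda\partial v)/v$ runs over $N$. If $x\in C_\lambda$, differentiating $\lambda x\in C$ gives $(\partial\lambda)x\in C+\lambda C$. This proves \eqref{eq:tangent}.

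Take a nonzero $y\in B_\lambda$. Then $Ny\subseteq B+\lambda B$, so $\dim B_\lambda\le d$. Let $d'$ be defined for $B$ as $d$ is for $A$. Since $\lambda$ is a quotient of two elements of $B$, and the rank of a matrix is largest at the generic point, we have $d'\le\dim B_\lambda\le d$. By symmetry $d\le d'$. Hence $\dim B_\lambda=d$ and $B+\lambda B=Ny$.

Now let $C=HB$. Then $C+\lambda C=HNy=Ny$. By \eqref{eq:tangent} we get $C_\lambda\subseteq Hy$, and so $C_\lambda=Hy$. Thus $h\ge d$ and $2\dim C-h=\dim N=2\dim A-d$. The same argument applies to $C=HA$, with $v$ in place of $y$.
\end{proof}

Let $L$ be a subfield of $F$ of degree $\ell$ over $\fq$. We say that an $\fq$-subspace $A$ is \emph{$L$-dense} if $\dim LA<\dim A+\ell$. In this case $A$ meets every one-dimensional $L$-subspace of $LA$ nontrivially.

\begin{proposition}\label{prop:dense}
If $n>2k$, then $T$ and $R$ are both $L$-dense for some field $L$ with $\fq\subsetneq L\subsetneq F$.
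\end{proposition}
\begin{proof}
Work over the function field $\Omega$ of the variety $\Delta$ of Lemma \ref{lem:Delta}, with generic point $(u,r)$. Since $\dim\Delta>k$, both $u$ and $r$ are nonzero. Put
\[
T'=u^{-1}T,\qquad R'=r^{-1}R,\qquad D=T'\cap R' .
\]
Then $1\in D$ and $\dim D\ge2$. Let $L$ be the field generated by $D$, of degree $\ell\ge2$. As $\Omega$ is infinite and there are finitely many intermediate fields, $L=\Omega(\lambda)$ for some $\lambda\in D$.

To a derivation $\partial$ we attach the pair $(a,b)=(\partial u/u,\partial r/r)$. These pairs form a subspace $\Theta$ of $T'\times R'$ of codimension at most one, so $\Theta$ projects onto at least one of the two factors. The properties of $T$ and $R$ that we use are symmetric, so we may assume that $\Theta$ projects onto $T'$. Differentiating $yu\in T$ and $yr\in R$ gives
\begin{equation}\label{eq:first}
\partial y+ya\in T'\quad(y\in T'),\qquad\qquad \partial y+yb\in R'\quad(y\in R').
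\end{equation}

\smallskip
\noindent\textbf{Case 1: $L=F$.} We show that this case is impossible. Write $P_e=P_e(\lambda)$, and let
\[
M=T'+R',\qquad M_0=\{b-a\colon(a,b)\in\Theta\}.
\]
Then $3\le\dim M\le2k-2\le n-3$, and $M_0$ has codimension at most one in $M$. By \eqref{eq:first} with $y=\lambda$, we have $\lambda M_0\subseteq M$. A nonzero proper subspace of $F$ is not stable under $\lambda$. Hence $M_0$ is a hyperplane of $M$ and $M=M_0+\lambda M_0$. By Lemma \ref{lem:chain},
\[
M_0=\gamma P_e,\qquad M+\lambda M=\gamma P_{e+2},\qquad\text{with } e\le n-5 .
\]
Apply \eqref{eq:jet} to $\lambda u\in T$ and to $\lambda r\in R$. The coefficients of $\varepsilon^2$ give
\[
\partial_2\lambda+(\partial\lambda)a\in T'+\lambda T',\qquad \partial_2\lambda+(\partial\lambda)b\in R'+\lambda R' .
\]
Subtracting, we obtain for every derivation
\begin{equation}\label{eq:second}
(\partial\lambda)(b-a)\in\gamma P_{e+2}.
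\end{equation}

We claim that $\partial\lambda\in P_2$ for every $\partial$. For $0\le j\le e$ choose a derivation with $b-a=\gamma\lambda^j$, and let $\theta_j$ be its value at $\lambda$. By \eqref{eq:second},
\[
\Bigl(\sum_j x_j\theta_j\Bigr)\Bigl(\sum_l x_l\lambda^l\Bigr)\in P_{e+2}\qquad\text{for all }x_0,\dots,x_e\in\Omega .
\]
Let $\varphi$ be a linear form on $F$ with kernel $P_{n-2}$, and put $A_{j,t}=\varphi(\theta_j\lambda^t)$ and $\nu=n-4-e\ge1$. For $0\le s\le\nu$ the form $\varphi$ vanishes on $\lambda^sP_{e+2}$. So the matrix $(A_{j,l+s})_{0\le j,l\le e}$ is alternating, that is, skew-symmetric with zero diagonal. For $j<e$, $l\le e$ and $s<\nu$ it follows that
\[
A_{j,l+s+1}=-A_{l,j+s+1}=A_{j+1,l+s}.
\]
Thus, in the range $0\le j\le e$, $0\le t\le e+\nu$, the entry $A_{j,t}$ depends only on $j+t$. The diagonal entries $A_{j,j+s}$ are zero, and since $\nu\ge1$ the numbers $2j+s$ take all values from $0$ to $2e+\nu$. Hence all these $A_{j,t}$ vanish, which means that $\varphi(\theta_jP_{n-4})=0$. The orthogonal complement of $P_{n-4}$ for the nondegenerate form $\varphi(xy)$ is $P_2$, so $\theta_j\in P_2$. This holds for every choice of the $e+1$ derivations, and all such choices together span the space of derivations. The claim follows.

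Since $1,\lambda\in T'$ and $\Theta$ projects onto $T'$, the claim and \eqref{eq:first} give $\lambda T'\subseteq T'+\Omega\lambda^2$. So $\dim T_\lambda\ge k-1$, and by Lemma \ref{lem:transfer} also $\dim R_\lambda\ge k-1$. By Lemma \ref{lem:chain},
\[
T=\gamma_1P_{k-1},\qquad R=\gamma_2P_{k-1}.
\]

Now pass to the regular field $\Omega'=\Omega(x_0,\dots,x_{k-1})$, where the $x_j$ are indeterminates. The polynomial $p=\sum_jx_jX^j$ is irreducible of degree $k-1$ over $\Omega'$. Consider the equation
\[
\beta\bigl(\gamma_2p(\lambda),\gamma_1p'(\lambda)\bigr)=\beta\bigl(\gamma_2p'(\lambda),\gamma_1p(\lambda)\bigr)
\]
in an unknown polynomial $p'$ of degree less than $k$. It is one linear condition, and $k\ge3$, so it has a solution $p'\notin\Omega'p$. Then $p$ and $p'$ are coprime. Put $\mu=p'(\lambda)/p(\lambda)\notin\Omega'$. Since $2k-2<n$, a relation $s(\lambda)p'(\lambda)=s'(\lambda)p(\lambda)$ with $\deg s,\deg s'<k$ is an identity of polynomials, and it forces $s\in\Omega'p$. So $R_\mu$ is spanned by $\gamma_2p(\lambda)$, and $\gamma_1p(\lambda)$ lies in the right kernel of $\beta_\mu$. This contradicts Lemma \ref{lem:transfer}.

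\smallskip
\noindent\textbf{Case 2: $L\ne F$.} Put $Y=T'\cap L$ and $Y'=R'\cap L$, of dimensions $w$ and $w'$. Then $Y\cap Y'=D$, so $2\le w,w'\le\ell$. Derivations preserve $L$, so \eqref{eq:first} gives $\lambda T'\subseteq T'+L$. Therefore $T'+L$ is an $L$-space, and
\begin{equation}\label{eq:LT}
\dim LT=k+\ell-w .
\end{equation}
In particular $T$ is $L$-dense. If $Z=R'+L$ is an $L$-space, then $R$ is $L$-dense too and we are done. Assume that it is not.

Let $R_0$ be the projection of $\Theta$ to $R'$, and put $Z_0=R_0+L$. By \eqref{eq:first} we have $Y'Z_0\subseteq Z$. As $\lambda\in Y'$ and $\lambda Z\not\subseteq Z$, it follows that $Z_0\ne Z$. Hence $R_0$ is a hyperplane of $R'$ containing $Y'$, the space $Z_0$ is a hyperplane of $Z$, and $\Theta=T'\times R_0$.

A derivation with $b=0$ has $\partial\lambda\in Y'$ by \eqref{eq:first}, and so $\lambda T'\subseteq T'+Y'$. Likewise, the derivations with $a=0$ give $\lambda R_0\subseteq R'+Y$. Intersecting with $L$, we see that $Y+Y'$ is stable under $\lambda$. So $Y+Y'=L$, and
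\[
w+w'=\ell+\dim D\ge\ell+2 .
\]

We claim that $2w\ge\ell+2$. The product $Y'Z_0$ is either $Z_0$ or $Z$.
\begin{itemize}
\item Suppose $Y'Z_0=Z_0$. Then $Z_0$ is an $L$-space, so $\ell$ divides $k-1+\ell-w'$. By \eqref{eq:LT}, $w\equiv w'+1\pmod\ell$. Hence $w=w'+1$, and the claim holds.
\item Suppose $Y'Z_0=Z$, and let $G=\St(Z)$. If $G\ne\Omega$, then the hyperplane $Z_0$ is not a $G$-space, so $GZ_0=Z$. This gives $Y'Z=GY'Z_0=Z$, contrary to $\lambda Z\not\subseteq Z$. So $G=\Omega$, and Theorem \ref{th:kneser} gives $w'\le2$. Hence $w=\ell$, and the claim holds.
\end{itemize}

Finally, apply Lemma \ref{lem:generic} to $(A,B)=(T,R)$. By \eqref{eq:LT}, the map $L\to(LT/T)^2$, $x\mapsto(xv,xv')$, has a kernel of dimension at least $\ell-2(\ell-w)\ge2$. Thus $h\ge d\ge2$, and $T$ and $R$ are $H$-dense. Moreover $H\ne F$, because $\dim N<2k<n$. So $H$ is the required field.
\end{proof}

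\begin{proposition}\label{prop:line}
Let $n>2k$, and let $L$ be maximal among the fields of Proposition \ref{prop:dense}. Then $T\subseteq aL$ and $R\subseteq bL$ for some $a,b\in F^*$.
\end{proposition}
\begin{proof}
Let $\ell=[L:\fq]$, $E=LT$ and $E'=LR$. Both $E$ and $E'$ have dimension $k+c=\rho\ell$, where $0\le c<\ell$. We assume $\rho\ge2$ and derive a contradiction.

\smallskip
\noindent\textbf{Step 1: a generic two-dimensional $L$-subspace.} The spaces $E$ and $E'$ have the same ratios. Indeed, given nonzero $v,v'\in E$, density provides $x,x'\in L^*$ with $xv,x'v'\in T$. There are then $y,y'\in R$ with $y'/y=x'v'/(xv)$, and the elements $y/x$ and $y'/x'$ of $E'$ have quotient $v'/v$. The converse is symmetric.

Apply Lemma \ref{lem:generic} to $(A,B)=(E,E')$, and keep its notation and its base field. We have $H\supseteq L$, and $d$ is a positive multiple of $\ell$. If $L\subsetneq H\subsetneq F$, then $h\ge2\ell$ and
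\[
\dim HT=\dim HR=k+c+(h-d)/2<k+h ,
\]
against the maximality of $L$. If $H=L$, then $d\le\ell$. If $H=F$, then $d=2(k+c)-n<2\ell$. So $d=\ell$, and $E'_\lambda=Ls$ for some $s\ne0$. Put $z_0=s/v$ and $V=Lv\oplus Lv'$; the sum is direct because $\rho\ge2$. Then
\begin{equation}\label{eq:z}
\{z\colon zV\subseteq E'\}=Lz_0 .
\end{equation}

We also have $T+Lv=T+Lv'=E$. To see this, work for a moment over $\fq$. If $T+Lx\ne E$, then $x$ lies in the largest $L$-subspace of some hyperplane of $E$ containing $T$. There are fewer than $q^\ell$ such hyperplanes, and each of these $L$-subspaces has index $q^\ell$ in $E$. So $T+Lx=E$ for some $x$. This is an open condition, so it holds at the generic points $v$ and $v'$. Consequently
\[
\dim(T\cap V)=2\ell-c,\qquad\dim(T\cap Lv)=\ell-c .
\]

\smallskip
\noindent\textbf{Step 2: $T$ and $R$ are $L$-spaces.} Let $W=f^{-1}(V)$ and $W_0=f^{-1}(Lv)$, so that $\dim W/W_0=\ell$. Fix $x$ with $0\ne u=f(x)\in Lv$, and put
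\[
W_1=\bigl\{x'\in W\colon\Tr\bigl(z(ux'-f(x')x)\bigr)=0\ \text{ for all }z\in Lz_0\bigr\}.
\]
Suppose that $x'\in W_1$ and $u'=f(x')\notin Lv$. Then $u,u'$ is an $L$-basis of $V$. By \eqref{eq:z}, any $r,r'\in R$ with $ru'=r'u$ have the form $r=zu$, $r'=zu'$ with $z\in Lz_0$. For these,
\[
\beta(r,u')-\beta(r',u)=\Tr(zux'-zu'x)=0 .
\]
So \eqref{eq:fat} holds, contrary to Lemma \ref{lem:transfer}. Hence $W_1\subseteq W_0$. Since $W_1$ has codimension at most $\ell$ in $W$, we conclude that
\begin{equation}\label{eq:W}
W_1=W_0 .
\end{equation}

In particular $K\subseteq W_1$, which says that $Ls=Lz_0u\subseteq K^\perp=R$. The same argument with $v'$ in place of $v$ gives $L\lambda s\subseteq R$. So $Ls\subseteq C_\lambda$, where $C$ is the largest $L$-subspace of $R$. By \eqref{eq:tangent},
\[
(2\rho-1)\ell=\dim N\le\dim(C+\lambda C)\le2\dim C-\ell .
\]
Thus $k\ge\dim C\ge\rho\ell$. It follows that $c=0$, $T=E$ and $R=E'$.

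\smallskip
\noindent\textbf{Step 3: a degenerate form.} Fix an element $y\notin\fq$ of the finite field $L$. The form $\beta_y$ is defined on the whole of $R\times T$. Applying \eqref{eq:W} with $u=v$ and $f(x')=yv$, we find
\begin{equation}\label{eq:vanish}
\beta_y(\xi s,v)=0\qquad\text{for all }\xi\in L .
\end{equation}
For $t\in T$ let $\partial^t$ be the derivation with $\partial^tv=t$ and $\partial^tv'=0$. Differentiating $s\in R$ and $\lambda s\in R$ gives
\[
\partial^ts\in R,\qquad\lambda\,\partial^ts-\lambda st/v\in R .
\]
These two conditions are $L$-linear in $(\partial^ts,t)$, and they determine $\partial^ts$ modulo $R_\lambda=Ls$. Hence $\partial^{\xi t}s\equiv\xi\,\partial^ts\pmod{Ls}$ for $\xi\in L$. Differentiating \eqref{eq:vanish} gives
\[
\beta_y(\xi\,\partial^ts,v)+\beta_y(\xi s,t)=0 .
\]
Compare this equation with the one in which $(\xi,t)$ is replaced by $(1,\xi t)$. In view of \eqref{eq:vanish}, we get
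\[
\beta_y(\xi s,t)=\beta_y(s,\xi t)\qquad\text{for all }\xi\in L,\ t\in T .
\]
Therefore, for every $j\ge1$,
\[
\beta(s,y^jt)-\beta(y^js,t)=\sum_{l=0}^{j-1}\beta_y(y^ls,y^{j-1-l}t)=\beta_y(s,jy^{j-1}t).
\]
Let $\psi$ be the minimal polynomial of $y$ over $\fq$ and $\psi'$ its derivative. Taking the corresponding linear combination of these identities, we obtain $\beta_y(s,\psi'(y)t)=0$ for all $t\in T$. As $\psi'(y)\ne0$, the element $s$ is in the left kernel of $\beta_y$. This contradicts Lemma \ref{lem:transfer}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every $k\ge3$ there is a constant $q_0(k)$ such that the following holds for all $q\ge q_0(k)$ and all $n$. A polynomial $f\in\cL_{n,q}$ of rank $k$ is almost scattered if and only if
\begin{equation}\label{eq:form}
f(x)=a\,g\bigl(\Tr_{q^n/q^m}(bx)\bigr),
\end{equation}
where $a,b\in\fqn^*$, $m$ is a divisor of $n$ with $k\le m\le2k$, and $g\in\cL_{m,q}$ is almost scattered of rank $k$.

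In particular, every subspace defining an $(n-k)$-club of $\PG(1,q^n)$ is $\GL(2,q^n)$-equivalent to $U_{g\circ\Tr_{q^n/q^m}}$ for such $m$ and $g$. Here $L_g$ is scattered if $m\le k+1$, and it is an $(m-k)$-club of $\PG(1,q^m)$ otherwise.
\end{theorem}
\begin{proof}
One direction is Construction \ref{con:lift}. For the other we use induction on $n$. If $n\le2k$, take $m=n$. If $n>2k$, Propositions \ref{prop:dense} and \ref{prop:line} give a proper subfield $L=\F_{q^\ell}$ with $T\subseteq aL$ and $R\subseteq bL$. Then
\[
\ker f=R^\perp\supseteq(bL)^\perp=\{x\colon\Tr_{q^n/q^\ell}(bx)=0\}.
\]
So $f(x)=a\,g(\Tr_{q^n/q^\ell}(bx))$ for some $g\in\cL_{\ell,q}$, which is almost scattered of rank $k$ by Construction \ref{con:lift}. Apply the induction hypothesis to $g$ and use the transitivity of the trace.
\end{proof}

\begin{remark}
The hypothesis $k\ge3$ is necessary. For every prime $n\ge5$ there are $(n-2)$-clubs, and they cannot come from a proper subfield. In the proof they correspond to Case 1 of Proposition \ref{prop:dense}, where for $k=2$ the equation for $p'$ need not have a solution independent of $p$.
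\end{remark}

\section{Existence of clubs}\label{sec:exist}

When $n$ is prime, Theorem \ref{th:main} rules out the range $n/2<i\le n-3$. The remaining range can be handled with a Dickson matrix.

\begin{theorem}\label{th:prime}
Let $n\ge5$ be prime, and let $q$ be large in terms of $n$. Then $\PG(1,q^n)$ contains an $i$-club if and only if $i\in\{n-1,n-2\}$. Hence all its clubs are those classified in \cite{CMP} and \cite{NPSZ}.
\end{theorem}
\begin{proof}
It remains to exclude $2\le i<n/2$. Suppose that $f=\sum_ja_jx^{q^j}$ is almost scattered and that $K=\ker f$ has such a dimension $i$. With indices modulo $n$, put
\[
\Phi(X_0,\dots,X_{n-1})=\det\bigl(a_{l-j}^{q^j}(X_j-X_l)\bigr)_{j,l}.
\]
This polynomial is homogeneous of degree $n$, has degree at most two in each variable, and vanishes at $(1,\dots,1)$. Its value at $(\lambda,\lambda^q,\dots,\lambda^{q^{n-1}})$ is the determinant of the map $x\mapsto\lambda f(x)-f(\lambda x)$. Since $f$ is almost scattered, this value is zero exactly when $K_\lambda\ne0$. This happens for at most $q^i(q^i-1)/(q-1)\le2q^{n-2}$ elements $\lambda\in F$, and for at least one $\lambda\notin\fq$. In particular $\Phi\ne0$.

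Let $\sigma$ act on $\overline{\F}_q[X_0,\dots,X_{n-1}]$ by raising the coefficients to the power $q$ and sending $X_j$ to $X_{j+1}$. It fixes $\Phi$. If we write $\lambda$ in an $\fq$-basis of $F$, then in the new coordinates $\sigma$ is the usual Frobenius map on coefficients. By the Lang--Weil theorem, no irreducible factor of $\Phi$ is fixed by $\sigma$ up to a scalar, since it would give about $q^{n-1}$ zeros. Let $\Psi$ be an irreducible factor, and let $s\ge2$ be the length of its orbit.

Suppose that $n\nmid s$. The set of variables occurring in $\Psi$ is invariant under the shift by $s$, so it contains all the variables. The bound on the degrees forces $s=2$, and $\Phi$ is a scalar multiple of $\Psi\Psi^\sigma$. This is impossible, because $n$ is odd.

So $n\mid s$. Then $s=n$, the factor $\Psi$ is linear, and $\Phi$ is a scalar multiple of the product of its conjugates. Each variable occurs in at most two of these, so $\Psi$ involves at most two variables. Also $\Psi(1,\dots,1)=0$. Thus $\Psi$ is proportional to some $X_j-X_l$ with $j\ne l$. As $n$ is prime, every zero $\lambda\in F$ of $\Phi$ lies in $\fq$, a contradiction.
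\end{proof}

Combining the two theorems, we obtain the following answer to the existence problem.

\begin{corollary}\label{cor:exist}
Let $k\ge3$, let $q$ be large in terms of $k$, and suppose that $n\ge k+2$ has no composite divisor $m$ with $k+2\le m\le2k$. Then $\PG(1,q^n)$ contains an $(n-k)$-club if and only if $k\mid n$ or $(k+1)\mid n$. Every such club arises from a scattered polynomial by Construction \ref{con:lift}.
\end{corollary}
\begin{proof}
Let $m$ and $g$ be as in Theorem \ref{th:main}. If $m\ge k+2$, then $m$ is prime and $L_g$ is an $(m-k)$-club with $2\le m-k\le m-3$. This contradicts Theorem \ref{th:prime}. So $m\in\{k,k+1\}$ and $g$ is scattered. The converse was noted after Construction \ref{con:lift}.
\end{proof}

\begin{remark}
The hypothesis on $n$ holds for all $3\le k<n/2$ when $n$ is a product of two primes. For $k=4$ and large $q$, the only degrees for which existence is left undecided are the multiples of $6$ divisible by neither $4$ nor $5$. For all of them the question is the same, namely whether $\PG(1,q^6)$ contains a $2$-club.
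\end{remark}

\section{Linearized polynomials and rank metric codes}\label{sec:appl}

In this section $3\le k<n/2$ and $q\ge q_0(k)$.

\subsection{Polynomials determining many directions}

Csajb\'ok, Marino and Polverino \cite[Problem 4]{CMP2} asked for the $q$-polynomials $f$ such that exactly one value of $f(x)/x$ is taken more than $q-1$ times. After subtracting a multiple of $x$ we may assume that this value is $0$. These polynomials are extremal for the number of directions determined by their graph.

\begin{corollary}
If $f\in\cL_{n,q}$ has rank $k$, then
\[
\bigl|\{f(x)/x\colon x\in\fqn^*\}\bigr|\le q^{n-1}+\dots+q^{n-k}+1 .
\]
Equality holds if and only if $f$ has the form \eqref{eq:form}.
\end{corollary}
\begin{proof}
There are $q^n-q^{n-k}$ elements $x$ with $f(x)\ne0$, and each nonzero value of $f(x)/x$ is taken at least $q-1$ times. So the bound holds, with equality exactly when $f$ is almost scattered. Apply Theorem \ref{th:main}.
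\end{proof}

\subsection{Rank metric codes}

An $[n,r,k]_{q^n/q}$ code is an $r$-dimensional $\fqn$-subspace of $\fqn^n$ of minimum rank weight $k$. The rank weight of a vector is the $\fq$-dimension of the span of its entries. The code is \emph{non-degenerate} if the columns of a generator matrix are $\fq$-independent. For $r=2$, let $U$ be the $\fq$-span of these columns. The nonzero weights of a non-degenerate code are then the numbers $n-w$, where $w$ runs over the weights of the points of $\PG(1,q^n)$ with respect to $U$; see \cite{Ran}.

\begin{corollary}
A non-degenerate $[n,2,k]_{q^n/q}$ code has all its nonzero weights in $\{k,n-1,n\}$ if and only if it is generated by the vectors
\[
(\xi_1,\dots,\xi_n)\qquad\text{and}\qquad(f(\xi_1),\dots,f(\xi_n)),
\]
where $\xi_1,\dots,\xi_n$ is an $\fq$-basis of $\fqn$ and $f$ has the form \eqref{eq:form}. In particular, no such code exists unless $n$ has a divisor between $k$ and $2k$.
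\end{corollary}
\begin{proof}
Two distinct points cannot both have weight $n-k>n/2$. So the condition on the weights says that $L_U$ is an $(n-k)$-club, and Theorem \ref{th:main} applies.
\end{proof}

Now consider an $[n,1,k]_{q^n/q}$ code, and let $V$ be the $\fq$-span of the entries of a generator. Marino, Neri and Vallefuoco \cite{MNV} proved that its covering radius is at most $n-1$. They also proved that equality holds if and only if some subspace defining an $(n-k)$-club projects from its head onto $V$. In our terms, this means that $V$ is the image of an almost scattered polynomial. Theorem \ref{th:main} therefore gives the following.

\begin{corollary}
An $[n,1,k]_{q^n/q}$ code has covering radius at most $n-2$, unless it has a generator with all entries in a subfield $\F_{q^m}$ with $m\le2k$.
\end{corollary}

\section{Conclusions and open problems}\label{sec:open}

For large $q$, the classification of clubs now reduces to the case $i\le n/2$ with $n$ composite, together with the classification of scattered polynomials. The following questions remain.

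\begin{itemize}
\item Can the range $k\le m\le2k$ in Theorem \ref{th:main} be replaced by $m\in\{k,k+1\}$? The smallest case affecting existence is that of $2$-clubs in $\PG(1,q^6)$.
\item Can $q_0(k)$ be taken independent of $k$? The size of $q$ enters only through Lemmas \ref{lem:transfer} and \ref{lem:Delta}.
\item Do the arguments of Section \ref{sec:class} extend to clubs of maximum rank in higher-dimensional spaces, as studied in \cite{MSZ}?
\end{itemize}

\end{document}
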